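\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{A Short Analysis of the Best Cost-Sharing Rule\\ for Selfish Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In selfish bin packing, the items in a bin split its unit cost, and an item changes bins whenever this lowers its share. Wang and Zhang designed a cost-sharing rule with \emph{price of stability} ($PoS$) one and \emph{price of anarchy} ($PoA$) $4/3$. This is the best possible among rules that never draw an item to an empty bin. We give short, self-contained proofs of both statements. For the $PoS$, we show that a single extremal optimal packing is a Nash equilibrium. For the $PoA$, we give the items weights in $\{0,1,2,3\}$ and recover the original bound of $\frac43 OPT+1$ bins. The second proof also applies, unchanged, to the scheduling variant of the game.
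\end{abstract}

\section{Introduction}

Bin packing asks for a partition of a set of items into as few unit-capacity bins as possible. We write $OPT$ for this minimum. In the selfish version there is no central planner. Every used bin costs one unit, a rule announced in advance divides that unit among the items in the bin, and each item looks for the bin where it pays least. A packing that no item wishes to leave is a Nash equilibrium.

A rule is judged by the number of bins its equilibria use. For an instance $G$, let $NE(G)$ be the set of equilibria, and let $|\pi|$ be the number of bins in a packing $\pi$. The prices of anarchy and stability are
\[
PoA=\limsup_{k\to\infty}\ \sup_{G:\,OPT(G)=k}\ \max_{\pi\in NE(G)}\frac{|\pi|}{k},
\qquad
PoS=\limsup_{k\to\infty}\ \sup_{G:\,OPT(G)=k}\ \min_{\pi\in NE(G)}\frac{|\pi|}{k}.
\]

\subsection{Related Work}

Bil\`o \cite{B06} introduced the game with shares proportional to sizes. The $PoA$ of that rule is about $1.64$, by results of Epstein and Kleiman \cite{E11} and Yu and Zhang \cite{Y08}. Equal shares give a value close to $1.7$ \cite{M13}. Specially designed rules then lowered the upper bound to $3/2$ (Nong et al.\ \cite{N18}), to $22/15$ (Zhang and Zhang \cite{Z20}), and to $16/11$ (D\'osa, Kellerer and Tuza \cite{DKT19}). The last paper also gives a lower bound of $4/3$ for every rule under which moving to an empty bin does not pay.

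Wang and Zhang \cite{WZ22} closed the gap with their \emph{local-size-based} (LSB) rule, which depends on a threshold $\Lambda$. Their main result \cite[Theorems 2 and 3]{WZ22} concerns $\Lambda=\frac34$ and has two parts: some optimal packing is an equilibrium, and every equilibrium with $m$ bins satisfies $OPT\ge\lceil\frac{3m-3}{4}\rceil$. We know of no earlier proof of either part other than theirs.

\subsection{Our Contributions}

We reprove both parts from the definitions, for the same rule and with the same additive constant.

The existence proof in \cite{WZ22} constructs an extremal packing and normalizes it to handle ties. If that packing is unstable, an exchange of item sets between two bins reveals its structure, and a second extremal packing is constructed. We use one extremal packing and only moves of single items, and ties need no separate treatment. The new ingredient is to prefer packings whose last bin holds at most one item of size above $\frac14$.

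The $PoA$ proof in \cite{WZ22} uses three structural lemmas, a classification of the bins, a claim about items ranked by size, and a count in two cases. We use one lemma and a weight function.

Several ideas are kept from \cite{WZ22}. These are the lexicographic comparison of heights, the preference for big bottom items in all bins but the last, and the split between a volume bound and a case in which the items fitting into a reference bin are discarded. Our reference bin is the one used in their proof sketch for the scheduling game. Weight functions are a classical tool in bin packing \cite{J74}.

\medskip
\noindent\textbf{Organization of the Paper.} Section~\ref{se:model} describes the game and the rule. Section~\ref{se:analysis} contains the two proofs. Section~\ref{se:extend} treats the scheduling variant, and Section~\ref{se:con} concludes.

\section{Game Model and the LSB Cost-Sharing Scheme}\label{se:model}

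We first fix notation, and then record the two facts about the rule that the proofs need.

\subsection{Definitions}

The items are $1,\ldots,n$, with sizes $1\ge s_1\ge\cdots\ge s_n>0$. If $i<j$, we say that $i$ is \emph{bigger} than $j$ and that $j$ is \emph{smaller} than $i$, even when their sizes are equal, and we write $i\succ j$. For a set $I$ of items, let $s(I)=\sum_{i\in I}s_i$. A \emph{packing} partitions the items into nonempty bins $B$ of \emph{load} $s(B)\le1$. It is \emph{optimal} if it has $OPT$ bins.

The biggest item of a bin is its \emph{bottom item}. Let $h_i(B)$ be the total size of the items of $B$ that are bigger than $i$. The \emph{height} $h_i$ of item $i$ in a packing is $h_i(A)$, where $A$ is its own bin. Thus the bottom items are exactly the items of height $0$.

\begin{definition}
Item $i$ \emph{fits} into a bin $B$ not containing it if $s(B)+s_i\le1$. A \emph{move} takes an item $i$ from its bin $A$ to another bin $B$, possibly an empty one, into which it fits. The move is a \emph{climb} if $h_i(B)>h_i(A)$, and it is \emph{profitable} if it strictly lowers the cost of $i$. A packing with no profitable move is a \emph{Nash equilibrium} (NE).
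\end{definition}

A move of $i$ does not affect the heights of bigger items. Hence a climb increases the vector $(h_1,\ldots,h_n)$ lexicographically.

\subsection{The cost-sharing scheme}

An LSB rule \cite{WZ22} is given by a threshold $\Lambda\in(0,1]$ and a density $f\ge0$ on $[0,1]$. The density has integral $1$, is strictly decreasing on $[0,\Lambda)$, and vanishes on $[\Lambda,1]$. An example is $f(x)=2\max\{\Lambda-x,0\}/\Lambda^2$. Every item $i$ pays the \emph{base cost}
\[
\int_{h_i}^{h_i+s_i}f(x)\,dx,
\]
and the bottom item of each bin $B$ also pays the \emph{surcharge} $\int_{s(B)}^1f(x)\,dx$. The payments in a bin add up to $1$.

\begin{lemma}\label{moves}
Consider a move of item $i$ from $A$ to $B$.
\begin{enumerate}
\item[(a)] If it is a climb and $h_i(A)<\Lambda$, then it is profitable.
\item[(b)] If it is profitable and not a climb, then $i$ is the bottom item of both $A$ and $B\cup\{i\}$, and
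\[
s(A)<\Lambda,\qquad s(A)-s_i<s(B).
\]
In particular, $B$ is not empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The base cost is a non-increasing function of the height, and it drops strictly when a height below $\Lambda$ is raised. An item pays no surcharge after a climb, so (a) follows. In (b) the base cost does not drop, so the surcharge must. Thus $i$ paid a positive surcharge in $A$, which gives $h_i(A)=0$ and $s(A)<\Lambda$. As the move is not a climb, $h_i(B)=0$ too. The new surcharge is then lower only if $s(B)+s_i>s(A)$.
\end{proof}

\section{Analysis of the Best LSB Rule}\label{se:analysis}

We prove $PoS=1$ for $\Lambda\le\frac34$ and $PoA\le\frac43$ for $\Lambda\ge\frac34$. The result of Wang and Zhang is the case $\Lambda=\frac34$.

\subsection{Existence of Equilibria and $PoS=1$}

\begin{theorem}\label{pos}
Under an LSB rule with $\Lambda\le\frac34$, some optimal packing is an NE.
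\end{theorem}

The \emph{last bin} of a packing is the bin with the smallest bottom item. The bottom items of all other bins are called \emph{anchors}. An item is \emph{large} if its size exceeds $\frac14$. Choose an optimal packing $\pi$ by the following criteria, in order of priority:
\begin{enumerate}
\item[(i)] the sum of the indices of the anchors is minimum;
\item[(ii)] the last bin contains at most one large item, if this is possible subject to (i);
\item[(iii)] subject to (i) and (ii), the vector $(h_1,\ldots,h_n)$ is lexicographically maximum.
\end{enumerate}
Let $Z$ be the last bin of $\pi$, and let $z$ be its bottom item. Since $\pi$ is optimal, a move between two of its bins empties neither of them and yields another optimal packing.

\begin{lemma}\label{noclimb}
No item can climb in $\pi$.
\end{lemma}

\begin{proof}
If an anchor can climb into a bin $B$, then $B$ holds an item bigger than that anchor. So $B\ne Z$, and the smaller item $z$ can climb into $B$ as well. It therefore suffices to exclude a climb by an item $y$ that is not an anchor.

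Such a climb leaves the bottom items as they are, except that when $y=z$ it replaces $z$ by a smaller item. So it preserves the anchors, and the last bin is still $Z$, possibly with $y$ added or removed. It can spoil (ii) only if $y$ is large and enters $Z$. But in that case $y$ starts above an anchor, at height at least $s_z$, and so $h_y(Z)>s_z$. Then $Z$ already holds two items bigger than $y$, and both are large. Hence the climb loses nothing in (i) or (ii). It improves (iii), a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{pos}}]
Suppose that in $\pi$ an item $i$ has a profitable move from $A$ to $B$. By Lemma~\ref{noclimb}, the move is as in Lemma~\ref{moves}(b). So $i$ is the bottom item of $A$ and is bigger than the bottom item of $B$. In particular, $i\succ z$. Since $z$ cannot climb, it fits into no bin other than its own. This forces $B=Z$, and it also gives
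\[
s_i\ge s_z>1-s(A)>\tfrac14 .
\]
Thus $A'=A\setminus\{i\}$ has load below $\frac12$ and holds at most one large item.

Let $a$ be the bottom item of $A'$. In the set of bottom items, the move replaces $z$ by $a$. If $a$ were bigger than some anchor, the sum in (i) would drop. So the new packing has the same anchors, and its last bin $A'$ has the property in (ii). By the choice of $\pi$, the bin $Z$ has this property too, so $z$ is its only large item.

If $z\succ a$, the move raises the height of $z$ from $0$ to $s_i$ and changes the height of no bigger item. This contradicts (iii).

If $a\succ z$, then $s(Z)>s(A')\ge s_z$, so $Z$ has a second biggest item $x$, of height $s_z$. As $x$ is not large, it fits into $A$, and $h_x(A)\ge s_i+s_a>s_z$. This contradicts Lemma~\ref{noclimb}.
\end{proof}

\subsection{Best possible $PoA$}

By Lemma~\ref{moves}(a), every NE of an LSB rule with $\Lambda\ge\frac34$ has the following property:
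\begin{equation}\label{star}
\text{no item of height less than $\tfrac34$ can climb.}\tag{$*$}
\end{equation}
This is all that we use.

\begin{theorem}\label{poa}
If a packing with $m$ bins satisfies \eqref{star}, then $OPT\ge\lceil\frac{3m-3}{4}\rceil$.
\end{theorem}

As $OPT$ is an integer, it suffices to show that $OPT\ge\frac34(m-1)$. This is trivial for $m\le2$, so let $m\ge3$. Number the bins so that $s(B_1)\le\cdots\le s(B_m)$. We have $s(B_1)+s(B_2)>1$, since otherwise the smaller of their two bottom items could climb. Hence $s(B_3)\ge s(B_2)>\frac12$. If $m=3$ or $s(B_4)\ge\frac34$, the total size of the items exceeds $\frac32+\frac34(m-3)=\frac34(m-1)$, and we are done.

So assume that $m\ge4$ and $s(B_4)<\frac34$. Put $L=s(B_3)<\frac34$, let $t$ be the smallest item of $B_3$, and let
\[
T=\{\,i:\ t\succ i\ \text{ and }\ s_i\le1-L\,\}.
\]
Every item outside $T$ is bigger than every item in $T$.

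\begin{lemma}\label{core}
Every bin $B_k$ satisfies
\begin{equation}\label{mass}
s(B_k\setminus T)\ge\min\{s(B_k),L\},
\end{equation}
and every item outside $T$ has size greater than $1-L$.
\end{lemma}

\begin{proof}
Inequality \eqref{mass} is clear if $B_k\cap T=\emptyset$. Otherwise $k\ne3$, and the biggest item of $B_k\cap T$ has height $s(B_k\setminus T)$. This item fits into $B_3$, where its height would be $L$. So $s(B_k\setminus T)\ge L$ by \eqref{star}.

For the second statement it suffices to show that $s_t>1-L$. Suppose not. Then $T$ consists of all items smaller than $t$, so \eqref{mass} gives $h_t(B_2)>\frac12$ and $h_t(B_4)\ge L$. Item $t$ has height $L-s_t$ and fits into $B_2$. By \eqref{star} we get $L-s_t>\frac12$, and so $s_t<\frac14$. But then $t$ fits into $B_4$ and can climb there, contradicting \eqref{star}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{poa}}]
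Give weight $0$ to the items of $T$, and give every other item $i$ the weight
\[
w_i=\begin{cases}
1 & \text{if } s_i<L/2,\\
2 & \text{if } L/2\le s_i<L,\\
3 & \text{if } L\le s_i.
\end{cases}
\]
Let $W$ be the total weight. We show that $3(m-1)\le W\le4\,OPT$.

A set of items outside $T$ with total size at least $L$ weighs at least $3$. Indeed, it is a single item of weight $3$, or a pair whose bigger item weighs at least $2$, or it has three or more items. By \eqref{mass} and $s(B_1)+s(B_2)>1$, this applies to each of the $m-1$ disjoint sets
\[
(B_1\cup B_2)\setminus T,\quad B_3\setminus T,\quad\ldots,\quad B_m\setminus T .
\]
Hence $W\ge3(m-1)$.

Now consider the items outside $T$ in one bin of an optimal packing. Each has size greater than $1-L>\frac14$. So there are at most three of them, and deleting any one leaves a total size below $L$. One item weighs at most $3$. If there are two, each weighs at most $2$. If there are three, any two have total size below $L$, so the weights are at most $2,1,1$. Thus the bin weighs at most $4$, and $W\le4\,OPT$.
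\end{proof}

The matching lower bound is due to D\'osa, Kellerer and Tuza \cite{DKT19}. We include an instance only for completeness.

\begin{example}\label{tight}
Let $k$ be even and $\varepsilon=\frac1{8k}$. Take $k$ bins with item sizes $(\frac12,\frac14+\varepsilon)$, and one bin with item sizes $(\frac12-j\varepsilon,\frac14+j\varepsilon)$ for each $j=1,\ldots,k$. All loads are at least $\frac34$ and all sizes exceed $\frac14$, so no item fits into another used bin. These $2k$ bins therefore form an NE under any rule for which moves to empty bins are not profitable. By Lemma~\ref{moves}(b), this includes the LSB rules.

The same items can be packed into $\frac32k+1$ bins. Use $k/2$ bins $(\frac12,\frac12)$, the $k-1$ bins $(\frac12-(j+1)\varepsilon,\ \frac14+j\varepsilon,\ \frac14+\varepsilon)$ for $1\le j<k$, and two bins for the three remaining items. The ratio $2k/(\frac32k+1)$ tends to $\frac43$.
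\end{example}

Theorems~\ref{pos} and \ref{poa} and Example~\ref{tight} give the main result of \cite{WZ22}.

\begin{corollary}
Every LSB rule with $\Lambda=\frac34$ has $PoS=1$ and $PoA=\frac43$. Each of its equilibria uses at most $\frac43OPT+1$ bins.
\end{corollary}

\section{Extension}\label{se:extend}

Wang and Zhang also study \emph{selfish capacitated scheduling}. After scaling, job $i$ has length $s_i$, each machine is available during $[0,1]$, and the social cost is the number of machines used. Every job wants to finish as early as possible. Under their \textsf{LongestLast} policy, a machine runs its jobs consecutively from the smallest to the biggest and ends exactly at time $1$. Their $PoA$ bound for this game \cite[Theorem 6]{WZ22} needs a modified argument, which they sketch. Theorem~\ref{poa} covers it directly.

\begin{corollary}
Selfish capacitated scheduling under \textsf{LongestLast} has $PoS=1$ and $PoA=\frac43$.
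\end{corollary}

\begin{proof}
View the machines as bins. Job $i$ finishes at time $1-h_i$, so the equilibria are the packings in which no item can climb. Theorem~\ref{poa} and Example~\ref{tight} give $PoA=\frac43$. As observed in \cite{WZ22}, an optimal packing with lexicographically maximum heights admits no climb, so $PoS=1$.
\end{proof}

\section{Conclusion}\label{se:con}

The two guarantees of the LSB rule come from the two parts of Lemma~\ref{moves}. Any rule that rewards every climb from a height below $\frac34$ keeps its equilibria within $\frac43OPT+1$ bins. Confining the surcharge to bins of load below $\frac34$ makes one extremal optimal packing stable. Our existence proof relies on the fact that an item blocked from such a bin is large. It therefore does not answer the question, raised in \cite{WZ22}, of whether equilibria always exist for $\Lambda>\frac34$.

\end{document}
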